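\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\simpprod}[2]{\triangle^{#1}\times\triangle^{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sq}{sq}

\begin{document}
\title{A Topological Realisability Theorem\\for Tropical Oriented Matroids\\and Polyhedral Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lifting subdivisions are the topological counterpart of regular subdivisions: they come from arrangements of pseudohyperplanes instead of hyperplanes. We prove that a subdivision of any point configuration is regular if and only if all its Cartesian powers are lifting, and that for $N$ points the power $12N$ already decides this. In particular, we obtain a topological characterisation of the realisable tropical oriented matroids.
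\end{abstract}

\section{Introduction}

By the Topological Representation Theorem of Folkman and Lawrence \cite{FL}, every oriented matroid comes from an arrangement of pseudohyperplanes. The theorem treats all oriented matroids alike, so it does not tell us which of them come from linear hyperplanes.

The tropical situation is similar. Develin and Sturmfels \cite{DS} showed that arrangements of $n$ tropical hyperplanes in $(d-1)$-space are dual to the \emph{regular} subdivisions of $\simpprod{n-1}{d-1}$. The tropical oriented matroids of Ardila and Develin \cite{AD} correspond to \emph{all} subdivisions of this polytope \cite{AD,OY,Horn2}, and Horn \cite{Horn1} proved that each of them is represented by tropical pseudohyperplanes. Many are not realisable, see De Loera \cite{DL} and Santos \cite{Santos05}. Celaya, Loho and Yuen \cite{CLY} used a non-realisable one to construct a non-realisable classical oriented matroid.

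\medskip
The same gap occurs for an arbitrary point configuration $A$. A subdivision of $A$ is regular if it consists of the lower faces of a polytope obtained by assigning heights to the points. If we lift only the oriented matroid of $A$, we obtain the larger class of \emph{lifting} subdivisions \cite[Section~9.6]{BLSWZ}. These are the subdivisions dual to a region in an arrangement of classical pseudohyperplanes whose behaviour at infinity is prescribed by $A$. They were studied in depth by Santos \cite{Santos02}, who characterised them and gave triangulations that are not lifting. Being lifting depends only on the oriented matroid of $A$. Being regular depends on the coordinates, already for six points in the plane \cite{DRS}.

In this paper we show that the gap closes once we take products. Write $S^k$ for the subdivision of $A^k$ whose cells are the products of $k$ cells of $S$.

\begin{theorem}[{Topological Realisability Theorem, cf.\ Theorem \ref{thm:powers}}]
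A subdivision $S$ of a configuration of $N$ points is regular if and only if $S^{12N}$ is lifting.
\end{theorem}

There is no hypothesis on the dimension, on the coordinates or on general position. It follows that the regular subdivisions form the largest class of lifting subdivisions that is closed under products. For rational configurations we may also use iterated prisms $S\times I^k$, where $I^k$ is the undivided $k$-cube (Theorem \ref{thm:prisms}). For tropical oriented matroids we determine the necessary number of prisms up to a logarithmic factor:

\begin{theorem}[{Cf.\ Corollary \ref{cor:tom} and Theorem \ref{thm:lower}}]
Let $M$ be a tropical oriented matroid with parameters $(n,d)$, let $S$ be its subdivision of $\simpprod{n-1}{d-1}$, and let $k\geq 4nd(\log_2(nd)+1)$. Then $M$ is realisable if and only if $S\times I^k$ is lifting. On the other hand, there is a constant $c>0$ such that for infinitely many $n=d$ some non-realisable $M$ has $S\times I^k$ lifting for all $k\leq c\,nd$.
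\end{theorem}

The closest result we know of is due to B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGILPS}. They characterise the connected matroids representable over a skew field by the existence of infinitely many iterated tensor products. Here a single Cartesian power suffices, and the conclusion holds over the reals. Our proof uses two classical ideas. As in the work of Kraft, Pratt and Seidenberg \cite{KPS} on comparative probability, non-realisability is witnessed by positive vectors with sum zero. As in the non-Euclidean programs of Edmonds, Fukuda and Mandel \cite[Chapter~10]{BLSWZ}, the obstruction is a closed sequence of pivots along which a sign can only increase. The new point is that in a product every witness of the first kind yields an obstruction of the second kind.

\medskip
Section \ref{sec:prelim} collects what we need about tropical oriented matroids and lifts. In Section \ref{sec:products} we study how a lift of a product reacts when a circuit is changed in one factor. Section \ref{sec:main} contains the proofs of the two theorems above.

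\section{Tropical Oriented Matroids and Lifting Subdivisions}\label{sec:prelim}

A \emph{configuration} is a finite set $A$ of points in a real affine space. As in \cite{DRS}, the cells of a subdivision of $A$ are subsets of $A$, and a point need not belong to any cell.

A tropical oriented matroid $M$ with parameters $(n,d)$ is a set of $n$-tuples of non-empty subsets of $[d]$, called types, subject to the four axioms of \cite{AD}. We use these axioms only through the following result, which may serve as a definition.

\begin{theorem}[\cite{AD,OY,Horn2} and \cite{DS}]\label{thm:bijection}
Tropical oriented matroids $M$ with parameters $(n,d)$ are in bijection with subdivisions $S_M$ of the vertex set of $\simpprod{n-1}{d-1}$. A tuple $(C_1,\ldots,C_n)$ of non-empty sets is a type of $M$ if and only if $\{(e_i,e_j)\mid j\in C_i\}$ is a cell of $S_M$. Moreover, $M$ is realisable by tropical hyperplanes if and only if $S_M$ is regular.
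\end{theorem}

A \emph{dependency} of a configuration $A$ is a vector $x\in\R^A$ with $\sum_a x(a)=0$ and $\sum_a x(a)a=0$. The \emph{nullity} of $Y\subseteq A$ is the dimension of the space of dependencies supported on $Y$. A \emph{circuit} is a non-zero dependency $z$ with minimal support. We write $z^+$ and $z^-$ for the sets on which it is positive and negative.

Let $B\subseteq A$ be an affine basis. For $a\in A$ let $a=\sum_{b\in B}\beta_b b$ be its expression as an affine combination, and put
\[z_{a,B}=e_a-\sum_{b\in B}\beta_be_b.\]
This is zero if $a\in B$ and a circuit otherwise.

\begin{definition}
A \emph{lift} of $A$ is an oriented matroid $\mathcal L$ on $A\cup\{g\}$ such that $g$ is not a loop and $\mathcal L/g$ is the oriented matroid of $A$. A set $F\subseteq A$ is a \emph{lower face} of $\mathcal L$ if the sign vector that is zero on $F$ and positive on $(A\setminus F)\cup\{g\}$ is a covector.
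\end{definition}

The lower faces of a lift form a subdivision of $A$, see \cite[Section~9.6]{BLSWZ} and \cite{Santos02}. We say that the lift \emph{induces} this subdivision, and subdivisions obtained in this way are called \emph{lifting}. By \cite{FL} a lift is an arrangement of pseudohyperplanes, with $g$ at infinity. The lower faces describe the faces of its positive region that do not lie at infinity.

For every circuit $z$ of $A$ there is a unique sign $\sigma(z)\in\{-,0,+\}$ such that $(\sign z,-\sigma(z))$ is a signed circuit of $\mathcal L$. The map $\sigma$ determines $\mathcal L$, and we call it a lift as well. It satisfies
\begin{equation}\label{eq:odd}
\sigma(\lambda z)=\sign(\lambda)\,\sigma(z)\qquad\text{for }\lambda\neq0.
\end{equation}
A height function $h\in\R^A$ gives the lift $\sigma(z)=\sign\langle h,z\rangle$. The subdivisions induced by such lifts are the \emph{regular} ones.

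Lifts are dual to single-element extensions, and sets of nullity $2$ are dual to contractions of rank $2$. Thus Las Vergnas' characterisation of extensions reads as follows.

\begin{theorem}[{\cite[Theorem~7.1.8]{BLSWZ}}]\label{thm:lv}
A sign map $\sigma$ on the circuits of $A$ satisfying \eqref{eq:odd} is a lift if and only if for every $Y\subseteq A$ of nullity $2$ there is a linear functional whose sign agrees with $\sigma$ on all circuits supported on $Y$.
\end{theorem}

\begin{definition}
Let $S$ be a subdivision of $A$. A circuit $z$ is \emph{flat} if some cell of $S$ contains $\supp z$. It is \emph{rising} if some cell of $S$ contains $z^-$ but does not contain $z^+$.
\end{definition}

\begin{lemma}\label{lem:induces}
For a lift $\sigma$ and a subdivision $S$ of $A$ the following are equivalent:
\begin{enumerate}
\item $\sigma$ induces $S$.
\item $\sigma$ is zero on all flat circuits and positive on all rising circuits.
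\item Every maximal cell $F$ of $S$ contains an affine basis $B$ such that $\sigma(z_{a,B})$ is zero for $a\in F\setminus B$ and positive for $a\notin F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds and $z^-$ lies in a cell $F$, then $(\sign z,-\sigma(z))$ is orthogonal to the covector of $F$. This gives (2), and (3) is a special case of (2).

Assume (3). The set $B\cup\{g\}$ is a basis of the lift. Consider the cocircuit that vanishes on $B$ and is positive on $g$. By orthogonality its sign at $a\in A\setminus B$ is $\sigma(z_{a,B})$. Hence every maximal cell of $S$ is a cell of the subdivision induced by $\sigma$, so the two subdivisions agree.
\end{proof}

\begin{lemma}\label{lem:farkas}
Let $S$ be a non-regular subdivision of a configuration $A$ of $N$ points. Then $\dim A\geq2$, and there are circuits $z_1,\ldots,z_m$ with $m\leq N-2$ such that
\begin{itemize}
\item $z_1$ is rising and every other $z_i$ is flat or rising, and
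\item $z_1+\ldots+z_m=0$, and up to scaling this is the only linear relation among the $z_i$.
\end{itemize}
\end{lemma}
\begin{proof}
In dimension at most $1$ all subdivisions are regular. By Lemma \ref{lem:induces} no linear functional vanishes on all flat circuits and is positive on all rising ones. The negative of a flat circuit is flat. So by Motzkin's transposition theorem there is a rising circuit $z_1$ such that $-z_1$ lies in the cone generated by the flat and the rising circuits. By Carath\'eodory's theorem $-z_1$ is a sum of linearly independent such circuits $z_2,\ldots,z_m$. Finally, $m-1\leq N-\dim A-1$.
\end{proof}

We call a subdivision \emph{full} if every point lies in a cell. Deleting the points that lie in no cell does not affect regularity, since they can be given large heights. It also preserves being lifting, since we can restrict the lift.

\section{Products of Subdivisions}\label{sec:products}

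Let $S$ and $S'$ be subdivisions of $A$ and $A'$. Their \emph{product} $S\times S'$ is the subdivision of $A\times A'$ with cells $F\times F'$ for $F\in S$ and $F'\in S'$. Products of regular subdivisions are regular, as we can add the height functions.

A vector in $\R^{A\times A'}$ has two \emph{marginals}, in $\R^A$ and in $\R^{A'}$, obtained by summing over the other factor. It is a dependency if and only if both marginals are dependencies. For $z\in\R^A$ and $r\in A'$ we put $z\times r=\sum_a z(a)e_{a,r}$.

\medskip
\emph{Throughout this section $A$ and $A'$ have dimension at least $2$, the subdivisions $S$ and $S'$ are full, and $\sigma$ is a lift inducing $S\times S'$.}

\subsection{Squares}

For $a\neq b$ in $A$ and $t\neq u$ in $A'$ the \emph{square}
\[\sq(a,b;t,u)=e_{a,t}-e_{b,t}-e_{a,u}+e_{b,u}\]
is a circuit of $A\times A'$. Most squares are not contained in a cell. Nevertheless we have:

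\begin{lemma}\label{lem:squares}
The lift $\sigma$ vanishes on all squares.
\end{lemma}
\begin{proof}
First let $t\neq u$ lie in a common cell of $S'$. Define a graph on $A$ by joining $a$ and $b$ if $\sigma$ vanishes on $\sq(a,b;t,u)$. By Lemma \ref{lem:induces} any two points of a cell of $S$ are adjacent. Since $S$ is full, the graph is connected.

If $a,b,c$ are not collinear, then the prism $\{a,b,c\}\times\{t,u\}$ has nullity $2$, and any two of its three squares span its dependencies. So Theorem \ref{thm:lv} shows:
\begin{quote}
$(*)$\quad If $ab$ and $bc$ are edges and $a,b,c$ are not collinear, then $ac$ is an edge.
\end{quote}
As the graph is connected and $A$ does not lie on a line, some path of length two is not collinear. By $(*)$ there is a clique that does not lie on a line. Let $K$ be a maximal one, and suppose that $K\neq A$. Then some $a\notin K$ is adjacent to some $b\in K$. By $(*)$ the point $a$ is adjacent to every $c\in K$ off the line $ab$, and there is such a point $c$. For $b'\in K$ on this line, apply $(*)$ to the path $a,c,b'$. It follows that $K\cup\{a\}$ is a clique, a contradiction. So the graph is complete.

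Now fix arbitrary $a\neq b$ and define the analogous graph on $A'$. We have just seen that any two points of a cell of $S'$ are adjacent in it. The same argument shows that it is complete.
\end{proof}

\subsection{Recolouring a Circuit}

Let $w$ be a circuit of $A'$ with support $T$, and assume that some point $r\in A'$ lies outside the affine hull of $T$. We call the elements of $T$ \emph{positions}, and $w(U)=\sum_{t\in U}w(t)$ the \emph{weight} of $U\subseteq T$.

\begin{definition}
A \emph{colouring} is a map $\alpha:T\to A$. Its \emph{content} is the vector $\sum_t w(t)e_{\alpha(t)}\in\R^A$. The colouring is \emph{balanced} if its content is a dependency of $A$.
\end{definition}

Let $\alpha$ be any colouring and $B$ an affine basis of $A$. There is a unique $y\in\R^B$ whose sum with the content of $\alpha$ is a dependency. Put
\[X(\alpha,B)=\sum_{t\in T}w(t)e_{\alpha(t),t}+y\times r.\]
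The entries of $y$ sum to zero, so the second marginal of $X(\alpha,B)$ is $w$. Thus $X(\alpha,B)$ is a non-zero dependency supported on
\[Y(\alpha,B)=\{(\alpha(t),t)\mid t\in T\}\cup(B\times\{r\}).\]
This set has nullity $1$. Indeed, by the choice of $r$ the second marginal of any dependency on it is a multiple of $w$. If that multiple is zero, then the dependency is supported on $B\times\{r\}$ and vanishes. Hence $X(\alpha,B)$ is a circuit.

If $\alpha$ is balanced, then $y=0$ and the circuit does not depend on $B$. In this case we write
\[s(\alpha)=\sigma\Bigl(\sum_{t\in T}w(t)e_{\alpha(t),t}\Bigr).\]
We order the signs by $-<0<+$ and write $s\prec s'$ if $s=-$ or $s'=+$. This relation holds between the signs of any two real numbers $\xi<\xi'$. It is transitive, it implies $s\leq s'$, and $0\prec0$ is false.

\begin{lemma}\label{lem:pivot}
Let $\alpha$ and $\alpha'$ differ only at the position $t$, with $\alpha(t)=b\in B$ and $\alpha'(t)=a$. Write $X=X(\alpha,B)$ and $X'=X(\alpha',B)$.
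\begin{enumerate}
\item If $a\in B$ or if $z_{a,B}$ is flat, then $\sigma(X)=\sigma(X')$.
\item If $z_{a,B}$ is rising and $w(t)>0$, then $\sigma(X)\prec\sigma(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X'=X+w(t)Z$, where
\[Z=\sq(a,b;t,r)+z_{a,B}\times r.\]
The set $E=\{(b,t)\}\cup(B\times\{r\})$ is affinely independent, and $Z$ is a non-zero dependency supported on $E\cup\{(a,t)\}$. So $Z$ is a circuit.

If $a\in B$, then $\sigma(Z)=0$ by Lemma \ref{lem:squares}. Otherwise $E\cup\{(a,t),(a,r)\}$ has nullity $2$ and supports both summands of $Z$. Then Theorem \ref{thm:lv} and Lemma \ref{lem:squares} give $\sigma(Z)=\sigma(z_{a,B}\times r)$. Since $r$ lies in a cell of $S'$, this sign is zero if $z_{a,B}$ is flat and positive if $z_{a,B}$ is rising.

Finally, $Y(\alpha,B)\cup\{(a,t)\}$ has nullity $2$ and supports $X$, $X'$ and $Z$. Both claims follow by applying Theorem \ref{thm:lv} to this set.
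\end{proof}

\begin{proposition}\label{prop:moves}
Let $\alpha$ and $\alpha'$ be balanced colourings that agree outside $U\subseteq T$.
\begin{enumerate}
\item If $\alpha$ and $\alpha'$ together use at most two colours on $U$, then $s(\alpha)=s(\alpha')$.
\item Suppose that $\alpha$ is constant on $U$, that $z=\sum_{t\in U}w(t)e_{\alpha'(t)}$ is a circuit of $A$, and that $\sign w(t)=\sign z(\alpha'(t))$ for all $t\in U$. Then $s(\alpha)=s(\alpha')$ if $z$ is flat, and $s(\alpha)\prec s(\alpha')$ if $z$ is rising.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) choose an affine basis containing both colours, and recolour the positions one at a time using Lemma \ref{lem:pivot}(1).

For (2) choose $a\in z^+$ and extend $\supp z\setminus\{a\}$ to an affine basis $B$. Then $z$ is a positive multiple of $z_{a,B}$. The weight of $U$ is the sum of the entries of $z$, which is zero. So changing the constant colour of $U$ keeps $\alpha$ balanced, and by (1) we may assume that this colour lies in $B$. Now give the positions of $U$ their new colours one at a time. Each new colour lies in $B$ or equals $a$. The latter occurs at least once, and only at positions of positive weight. So the claim follows from Lemma \ref{lem:pivot}.
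\end{proof}

\section{The Topological Realisability Theorem}\label{sec:main}

\subsection{Cartesian Powers}

We can now prove the main result. From a non-regular subdivision we build a circuit $X$ of a power of $A$ that cannot have sign zero. Then we turn $X$ into $-X$ by recolouring one factor at a time, without changing its sign.

\begin{theorem}[Topological Realisability Theorem]\label{thm:powers}
Let $S$ be a subdivision of a configuration $A$ of $N$ points. The following are equivalent:
\begin{enumerate}
\item $S$ is regular.
\item $S^k$ is lifting for every $k\geq1$.
\item $S^k$ is lifting for some $k\geq12N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Powers of a regular subdivision are regular, so only the implication from (3) to (1) needs proof. Suppose that $S$ is not regular and that $\sigma$ induces $S^k$, where $k\geq12N$. We may assume that $S$ is full. Let $z_1,\ldots,z_m$ be as in Lemma \ref{lem:farkas}.

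\medskip\noindent
\emph{Step 1: Positions and colourings.} We start with an abstract set of weighted positions,
\[T=\{(i,b,\varepsilon)\mid i\in[m],\ b\in\supp z_i,\ \varepsilon\in\{+,-\}\},\qquad w(i,b,\varepsilon)=\varepsilon z_i(b).\]
Let the \emph{block} $T_{i,\varepsilon}$ consist of the positions with given $i$ and $\varepsilon$, and let $U_{b,\varepsilon}$ consist of those with given $b\in A$ and $\varepsilon$. Let $\tau$ be the involution of $T$ that reverses $\varepsilon$, and let $V$ be one of its orbits. Then $w\circ\tau=-w$, and all the sets $T_{i,\varepsilon}$, $U_{b,\varepsilon}$ and $V$ have weight zero.

Fix two points $p\neq q$ of $A$. For a set $J$ of blocks let $\alpha_J$ give $(i,b,\varepsilon)$ the colour $b$ if its block belongs to $J$, and the colour $p$ otherwise. For $U\subseteq T$ of weight zero let $\chi_U$ be $q$ on $U$ and $p$ elsewhere. We call the colourings $\alpha_J$ and $\chi_U$ \emph{standard}. They are all balanced.

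Let $\Lambda$ be the list of the $4m+2N+1$ standard colourings
\[\alpha_{\{T_{i,\varepsilon}\}},\qquad \chi_{T_{i,\varepsilon}},\qquad \chi_{U_{b,\varepsilon}},\qquad \chi_V.\]
Composition with $\tau$ permutes this list.

\medskip\noindent
\emph{Step 2: The list $\Lambda$ determines the weights.} Let $y\in\R^T$ be such that $\sum_t y(t)e_{\alpha(t)}$ is a dependency of $A$ for every $\alpha\in\Lambda$. We claim that $y$ is a multiple of $w$.

The condition for $\chi_U$ says that $y$ sums to zero on $U$ and on $T\setminus U$. Hence the conditions for $\chi_{T_{i,\varepsilon}}$ and $\alpha_{\{T_{i,\varepsilon}\}}$ together say that $b\mapsto y(i,b,\varepsilon)$ is a dependency on $\supp z_i$. So it equals $\mu_{i,\varepsilon}z_i$ for some number $\mu_{i,\varepsilon}$. The conditions for the $\chi_{U_{b,\varepsilon}}$ now give $\sum_i\mu_{i,\varepsilon}z_i=0$. By Lemma \ref{lem:farkas} the number $\mu_{i,\varepsilon}=\mu_\varepsilon$ does not depend on $i$. Finally $\chi_V$ gives $\mu_-=-\mu_+$, and the claim follows.

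Consequently, let $\gamma=(\gamma_1,\ldots,\gamma_j)$ be any tuple of balanced colourings that contains all members of $\Lambda$. The map $\gamma:T\to A^j$ is injective, since no vector $e_t-e_{t'}$ with $t\neq t'$ is a multiple of $w$. Moreover,
\[X(\gamma)=\sum_{t\in T}w(t)e_{\gamma(t)}\]
is a circuit of $A^j$.

\medskip\noindent
\emph{Step 3: Changing one factor.} Let $\gamma$ be a $k$-tuple of standard colourings and single out one entry. Suppose that the other $k-1$ entries contain all members of $\Lambda$ and a constant colouring. We claim that $\sigma(X(\gamma))$ is non-zero, and that it does not change if the chosen entry is replaced by another standard colouring.

Write $A^k=A\times A'$, where the first factor is the chosen one and $A'=A^{k-1}$ carries the subdivision $S^{k-1}$. By Step~2 the other entries identify $w$ with a circuit of $A'$. One of them is constant, so the affine hull of the support of this circuit misses a point $r\in A'$. Thus we are in the setting of Proposition \ref{prop:moves}. We have to show that $s$ takes one and the same non-zero value on all standard colourings.

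Let $s_0=s(\alpha_\emptyset)$. By Proposition \ref{prop:moves}(1) we have $s(\chi_U)=s_0$ for all $U$ of weight zero. By Proposition \ref{prop:moves}(2), adding a block $T_{i,+}$ to $J$ weakly increases $s(\alpha_J)$. The same statement for the circuit $-w$, together with \eqref{eq:odd}, shows that adding a block $T_{i,-}$ weakly decreases $s(\alpha_J)$.

Let $J_\varepsilon=\{T_{1,\varepsilon},\ldots,T_{m,\varepsilon}\}$. The colouring $\alpha_{J\cup J_\varepsilon}$ is constant on each of the sets $U_{b,\varepsilon}$, and these have weight zero. Recolouring them with $p$, one after another, gives
\[s(\alpha_{J\cup J_\varepsilon})=s(\alpha_{J\setminus J_\varepsilon})\]
by Proposition \ref{prop:moves}(1). By monotonicity $s(\alpha_J)$ lies between these two values, so it equals both. Using this for $\varepsilon=+$ and then for $\varepsilon=-$ we get $s(\alpha_J)=s_0$ for all $J$. Since $z_1$ is rising, we also have $s_0\prec s(\alpha_{\{T_{1,+}\}})=s_0$. Hence $s_0\neq0$.

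\medskip\noindent
\emph{Step 4: Reversing the circuit.} Let $\gamma$ be the $k$-tuple that consists of two copies of $\Lambda$ followed by copies of the constant colouring $\alpha_\emptyset$. There is at least one of the latter, because $2(4m+2N+1)<12N$.

Replace the entries $\alpha$ of the first copy of $\Lambda$ by $\alpha\circ\tau$, one at a time, and then do the same in the second copy. Whenever we change an entry of one copy, the other copy contains all members of $\Lambda$. So Step~3 applies to each replacement, and we obtain
\[\sigma(X(\gamma\circ\tau))=\sigma(X(\gamma))\neq0.\]
But $X(\gamma\circ\tau)=-X(\gamma)$ since $w\circ\tau=-w$. This contradicts \eqref{eq:odd}.
\end{proof}

\begin{corollary}
The regular subdivisions form the largest class of lifting subdivisions that is closed under products. Moreover, the oriented matroid of $A^{12N}$ determines which subdivisions of $A$ are regular.
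\end{corollary}

By the Cayley Trick \cite{HRS}, Theorem \ref{thm:powers} also characterises the coherent mixed subdivisions of any Minkowski sum, and in particular the coherent zonotopal tilings. The characterisation is structural: the powers have exponentially many points, so it does not compete with linear programming as a test.

\subsection{Iterated Prisms}

We write $I^k$ both for the configuration $\{0,1\}^k$ and for its trivial subdivision. If $A$ has rational coordinates, then every circuit is a positive multiple of a primitive integer vector. Let $\kappa(A)$ be the largest absolute value of an entry of such a vector, or $1$ if there is no circuit.

The integer coefficients in a certificate of non-regularity may be large. We avoid them with the Steinitz Lemma, in the form due to Grinberg and Sevast'yanov \cite{GS}: finitely many vectors of norm at most $1$ in an $N$-dimensional normed space that sum to zero can be ordered so that all partial sums have norm at most $N$.

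\begin{theorem}\label{thm:prisms}
Let $A$ be a configuration of $N$ points with rational coordinates, and let $k\geq4N(\log_2(N\kappa(A))+1)$. Then a subdivision $S$ of $A$ is regular if and only if $S\times I^k$ is lifting.
\end{theorem}
\begin{proof}
If $S$ is regular, then so is $S\times I^k$. Suppose that $S$ is not regular and that $\sigma$ induces $S\times I^k$. Again we may assume that $S$ is full.

Write the relation of Lemma \ref{lem:farkas} in terms of primitive integer circuits. It is unique up to scaling, so we may take its coefficients to be positive integers. Repeating circuits accordingly, we get a sequence $z_1,\ldots,z_L$ of flat or rising primitive circuits with sum zero, at least one of which is rising. We order it so that the partial sums $x_j=z_1+\ldots+z_j$ satisfy $\|x_j\|_\infty\leq N\kappa(A)$. Let $\beta=\lfloor\log_2(N\kappa(A))\rfloor+1$. Then all entries of all $x_j$ and $z_j$ have absolute value less than $2^\beta$.

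Let $T$ be the disjoint union of sets $T_a'$ and $T_a''$ for $a\in A$, each of which has one position of each of the weights $\pm1,\pm2,\ldots,\pm2^{\beta-1}$. Then $|T|=4N\beta\leq k$. A vector $y\in\R^T$ that sums to zero on every set of weight zero is a multiple of the weight vector $w$. To see this, consider the pairs with weights $2^i,-2^i$ and the triples with weights $2^i,2^i,-2^{i+1}$. So we can choose $|T|-1$ sets of weight zero whose indicator functions span $w^\perp$.

These functions, followed by at least one zero function, embed $T$ into $I^k$ in such a way that $w$ becomes a circuit. Any vertex $r$ with last coordinate $1$ lies outside the affine hull of $T$. Hence Proposition \ref{prop:moves} applies with $A'=I^k$.

Fix $p\in A$, and call a balanced colouring \emph{tidy} if for every $a$ it uses only the colours $a$ and $p$ on $T_a'\cup T_a''$. Two tidy colourings with the same content have the same sign. Indeed, we can pass from one to the other by changing the sets $T_a'\cup T_a''$ one at a time. This preserves the content, and Proposition \ref{prop:moves}(1) applies to each change.

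By binary expansion there is a tidy colouring $\alpha$ with content $x_j$ that has colour $p$ on all sets $T_a''$. Let $s_j$ be its sign. If $j<L$, choose in each $T_a''$ a set of weight $z_{j+1}(a)$ in which all weights have the same sign, and give it the colour $a$. The result is tidy and has content $x_{j+1}$. By Proposition \ref{prop:moves}(2) we have $s_j=s_{j+1}$ if $z_{j+1}$ is flat and $s_j\prec s_{j+1}$ if it is rising. Thus $s_0\prec s_L$.

However, $x_0=x_L=0$, so $s_0$ and $s_L$ both equal the sign of the constant colouring with colour $p$. Its circuit lies in $\{p\}\times I^k$ and is therefore flat. So $s_0=s_L=0$, a contradiction.
\end{proof}

\subsection{Realisable Tropical Oriented Matroids}

The vertices of $\simpprod{n-1}{d-1}$ are the entries of an $(n\times d)$-matrix, and its dependencies are the matrices with zero row and column sums. The primitive circuits are the cycles of $K_{n,d}$ with alternating coefficients $\pm1$. So $N=nd$ and $\kappa=1$, and with Theorem \ref{thm:bijection} we get:

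\begin{corollary}\label{cor:tom}
Let $M$ be a tropical oriented matroid with parameters $(n,d)$, and let $k\geq4nd(\log_2(nd)+1)$. The following are equivalent:
\begin{enumerate}
\item $M$ is realisable.
\item $S_M^{12nd}$ is lifting.
\item $S_M\times I^k$ is lifting.
\end{enumerate}
\end{corollary}

It remains to show that products of much smaller dimension do not suffice. We construct a tropical oriented matroid whose non-realisability is spread over an expander graph.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For every sufficiently large prime $\ell$ and $n=2\ell$ there is a non-realisable tropical oriented matroid $M$ with parameters $(n,n)$ such that $S_M^j\times I^k$ is lifting whenever its dimension is at most $cn^2$.
\end{theorem}
\begin{proof}
Let $A$ be the vertex set of $\simpprod{n-1}{n-1}$, with rows and columns both indexed by $\F_\ell\times\{+,-\}$. The \emph{parity} of the entry in row $(u,\delta)$ and column $(v,\varepsilon)$ is $\delta\varepsilon=\pm1$. Let $V=\F_\ell^2\setminus\{0\}$. For $(u,v)\in V$ we define two circuits, each supported on a $(2\times2)$-submatrix:
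\begin{itemize}
\item $P_{u,v}$ uses the rows $(u,+),(u,-)$ and the columns $(v,+),(v,-)$. Its coefficients are the parities.
\item $Q_{u,v}$ uses the rows $(u,+),(u+v,-)$ and the columns $(v,+),(v-u,-)$. Its coefficients are the negatives of the parities.
\end{itemize}
Call these circuits $z_1,\ldots,z_m$, where $m=2(\ell^2-1)$, and let $W$ be their span. The four maps that send $(u,v)$ to
\begin{equation}\label{eq:maps}
(u,v),\qquad(u+v,v),\qquad(u,v-u),\qquad(u+v,v-u)
\end{equation}
are bijections of $V$. So every entry that is used at all is used by exactly one $P$ and one $Q$, with opposite coefficients. In particular $z_1+\ldots+z_m=0$. Let $G$ be the $4$-regular bipartite multigraph whose nodes are the $z_i$ and whose edges are the used entries.

\medskip\noindent
\emph{The graph $G$ is an expander.} By Selberg's theorem the Cayley graphs of $\mathrm{SL}_2(\F_\ell)$ with respect to the second and third map in \eqref{eq:maps} and their inverses form a family of expanders \cite[Section~4.4]{Lubotzky}. The group acts transitively on $V$, so the same holds for the Schreier graphs on $V$.

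Let $Z$ be a set of nodes of $G$, given by the index sets $Z_P,Z_Q\subseteq V$. The number of edges leaving $Z$ is $e=\sum_\rho|Z_P\ominus\rho Z_Q|$, where $\rho$ runs through \eqref{eq:maps} and $\ominus$ is the symmetric difference. Hence $|Z_P\ominus Z_Q|\leq e$, and $|Z_Q\ominus\rho Z_Q|\leq e$ for each $\rho$. So $Z_Q$ or its complement has size $O(e)$, and the same follows for $Z$. Thus there is an absolute constant $\eta>0$ such that $e\geq\eta|Z|$ whenever $|Z|\leq m/2$.

\medskip\noindent
\emph{A locally linear function.} Call $Y\subseteq A$ \emph{small} if $|Y|<\eta m/2$. If we delete the edges in a small set from $G$, then some component has more than $m/2$ nodes. Otherwise, summing over the components would give $2|Y|\geq\eta m$.

Let $x=\sum f_iz_i\in W$ be supported on a small set $Y$. The entry of $x$ at an edge joining $z_i$ and $z_{i'}$ is $\pm(f_i-f_{i'})$, so $f$ is constant on the large component. As $G$ is connected, $x$ determines $f$ up to an additive constant. So there is a unique choice of $f$ for which more than half of the $f_i$ vanish. For this choice we put $\varphi(x)=\sum f_i$.

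The value $\varphi(x)$ does not depend on $Y$. For each small $Y$ the map $\varphi$ is linear on $W\cap\R^Y$, because there $f$ is normalised by vanishing on a fixed component. Moreover $\varphi(z_i)=1$ for all $i$.

\medskip\noindent
\emph{The lifts.} Put $c=\eta/5$ and let $A^j\times I^k$ have dimension $D\leq cn^2$. A subset of nullity at most $2$ has at most $D+3$ points. So for large $\ell$ its projections to the factors $A$ are small.

Fix $h\in W^\perp$, independent of $j$ and $k$, such that $\langle h,z\rangle\neq0$ for all circuits $z\notin W$ of $A$. For a circuit $X$ of $A^j\times I^k$ let $X_1,\ldots,X_j$ be its marginals in the factors $A$. Choose $h_1,\ldots,h_j\in W^\perp$ so close to $h$ that they have the same signs as $h$ on all circuits of $A$. Choose them generically, so that for every circuit $X$ the sum $\sum_i\langle h_i,X_i\rangle$ vanishes only if all $X_i$ lie in $W$. Define
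\[\sigma(X)=\begin{cases}\sign\sum_i\varphi(X_i)&\text{if all $X_i$ lie in $W$,}\\ \sign\sum_i\langle h_i,X_i\rangle&\text{otherwise.}\end{cases}\]
Given a set of nullity $2$ with projections $Y_1,\ldots,Y_j$, extend $\varphi$ from $W\cap\R^{Y_i}$ to a linear functional $\varphi_i$ on $\R^{Y_i}$. For small $\theta>0$ the sign of $\sum_i\bigl(\langle h_i,X_i\rangle+\theta\varphi_i(X_i)\bigr)$ agrees with $\sigma$ on all circuits supported on that set. So $\sigma$ is a lift by Theorem \ref{thm:lv}.

\medskip\noindent
\emph{The induced subdivisions.} For large $\ell$ we may take $j=1$ and $k=0$. This gives a lift $\sigma_0$ of $A$ with $\sigma_0(z_i)=+$ for all $i$. By Theorem \ref{thm:bijection} it induces the subdivision $S_M$ of a tropical oriented matroid $M$. The support of $z_i$ is a square face of $\simpprod{n-1}{n-1}$, so either this square or one of its diagonals is a cell. By Lemma \ref{lem:induces} the cell must be $z_i^-$. Hence all $z_i$ are rising. Since they sum to zero, $S_M$ is not regular and $M$ is not realisable.

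For general $j$ and $k$ we check condition (3) of Lemma \ref{lem:induces}. Let $F=F_1\times\ldots\times F_j\times I^k$ be a maximal cell of $S_M^j\times I^k$. Choose affine bases $B_i\subseteq F_i$ and an affine basis $B\subseteq B_1\times\ldots\times B_j\times I^k$. For a point $a=(a_1,\ldots,a_j,t)\notin B$ the circuit $X=z_{a,B}$ has the marginals $X_i=z_{a_i,B_i}$. Since $\sigma_0$ induces $S_M$, for each $i$ one of the following holds:
\begin{itemize}
\item $a_i\notin F_i$ and $\langle h_i,X_i\rangle>0$,
\item $a_i\notin F_i$, $X_i\in W$ and $\varphi(X_i)>0$, or
\item $a_i\in F_i$, $X_i\in W$ and $\varphi(X_i)=0$.
\end{itemize}
So $\sigma(X)$ is zero for $a\in F$ and positive otherwise. Hence $\sigma$ induces $S_M^j\times I^k$.
\end{proof}

For these examples $S_M\times I^k$ is lifting for $k=0$, and by Corollary \ref{cor:tom} it is not lifting for large $k$. In particular, even the prism over a lifting subdivision need not be lifting. The examples also show that the exponent $12N$ in Theorem \ref{thm:powers} cannot be replaced by $o(\sqrt N)$. We do not know the optimal order of this exponent.

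\begin{thebibliography}{99}

\bibitem{AD} F.~Ardila and M.~Develin. Tropical hyperplane arrangements and oriented matroids. \emph{Math. Z.} 262 (2009), 795--816.

\bibitem{BGILPS} K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o and T.~Schwarcz. Interaction between skew-representability, tensor products, extension properties, and rank inequalities. Preprint, 2025.

\bibitem{BLSWZ} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler. \emph{Oriented Matroids}. Second edition, Cambridge University Press, 1999.

\bibitem{CLY} M.~Celaya, G.~Loho and C.~H.~Yuen. Oriented matroids from triangulations of products of simplices. arXiv:2005.01787.

\bibitem{DL} J.~A.~De Loera. Nonregular triangulations of products of simplices. \emph{Discrete Comput. Geom.} 15 (1996), 253--264.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos. \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.

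\bibitem{DS} M.~Develin and B.~Sturmfels. Tropical convexity. \emph{Doc. Math.} 9 (2004), 1--27.

\bibitem{FL} J.~Folkman and J.~Lawrence. Oriented matroids. \emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.

\bibitem{GS} V.~S.~Grinberg and S.~V.~Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

\bibitem{Horn1} S.~Horn. A Topological Representation Theorem for tropical oriented matroids: Part I. arXiv:1212.0714.

\bibitem{Horn2} S.~Horn. A Topological Representation Theorem for tropical oriented matroids: Part II. arXiv:1212.2080.

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos. The Cayley Trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings. \emph{J. Eur. Math. Soc.} 2 (2000), 179--198.

\bibitem{KPS} C.~H.~Kraft, J.~W.~Pratt and A.~Seidenberg. Intuitive probability on finite sets. \emph{Ann. Math. Statist.} 30 (1959), 408--419.

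\bibitem{Lubotzky} A.~Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.

\bibitem{OY} S.~Oh and H.~Yoo. Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and tropical oriented matroids. arXiv:1009.4750.

\bibitem{Santos02} F.~Santos. Triangulations of oriented matroids. \emph{Mem. Amer. Math. Soc.} 156 (2002), no.~741.

\bibitem{Santos05} F.~Santos. The Cayley trick and triangulations of products of simplices. \emph{Contemp. Math.} 374 (2005), 151--177.

\end{thebibliography}
\end{document}
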